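\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref, cite}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{notation*}{Notation}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\vspace{-1.2cm}\bf Rigidity theorems by Carath\'eodory balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong, Treuer and Zhang showed that the analytic capacity of a planar domain $\Omega$ of area $v(\Omega)$ satisfies $c_B^2\geq \pi/v(\Omega)$, and they found the extremal domains. We prove that this is the limit as $r\to0$ of an inequality valid at every scale: a Carath\'eodory ball of radius $\tanh^{-1}r$ has area at most $r^2v(\Omega)$, for every $r\in(0,1)$ and every domain. Equality at a single radius holds only for a disk less a Painlev\'e null set, and we obtain a stability estimate of optimal order both in the asymmetry and in $1-r$. An area Schwarz lemma on arbitrary complex manifolds follows. We also show that the normalized area of the balls need not be monotone in $r$, and that the inequality fails in $\C^n$ for $n\geq2$. The last example disproves the monotonicity conjecture of B\l{}ocki and Zwonek.
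\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{Keywords. analytic capacity, Carath\'eodory distance, exponential transform, Green's function, rearrangement, stability.\\
Mathematics Subject Classification. Primary 30C85; Secondary 30C80, 30F45, 32F45, 32U35.}

\section{Introduction}

Let $X$ be a connected complex manifold and let $\D$ be the unit disk. For $z_0,z\in X$ and $0<r<1$, put
\begin{gather*}
m_X(z_0,z)=\sup\{|f(z)|: f\in\Hol(X,\D),\ f(z_0)=0\},\\
B_r(z_0)=\{z\in X: m_X(z_0,z)<r\}.
\end{gather*}
Thus $\tanh^{-1}m_X$ is the Carath\'eodory pseudodistance and the sets $B_r(z_0)$ are its balls. On a Riemann surface, the analytic capacity $c_B(z_0)$ is the supremum of $|f'(z_0)|$ over the same functions, so it is the infinitesimal form of $m_X$. It is the last term in the chain $\pi K\geq c_\beta^2\geq c_B^2$, where $K$ is the Bergman kernel and $c_\beta$ is the logarithmic capacity. The first inequality here was conjectured by Suita \cite{S} and proved by B\l{}ocki \cite{Bl} and by Guan and Zhou \cite{GZ}.

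\medskip

We write $v(\cdot)$ for Lebesgue measure and $\D(z_0,R)=\{|z-z_0|<R\}$. A compact set is of class $\mathcal N_B$ if its complement in the Riemann sphere $\C_\infty$ carries no non-constant bounded holomorphic function. A relatively closed subset $P$ of $\D(z_0,R)$ is called a \emph{Painlev\'e null set} if $P\cap\overline{\D(z_0,s)}\in\mathcal N_B$ for all $s<R$. Building on the work of Ahlfors and Beurling \cite{AB}, Dong, Treuer and Zhang added the area to the chain.

\begin{theorem}[{\normalfont\cite[Theorem 1.2]{DTZ}}]\label{DTZ}
If $\Omega\subset\C$ is a domain of finite area and $z_0\in\Omega$, then $c_B^2(z_0)\geq\pi/v(\Omega)$. The two sides agree exactly when $\Omega$ is a disk centered at $z_0$ less a Painlev\'e null set.
\end{theorem}

The corresponding bound for $c_\beta$ has a version at every scale. Let $G$ be the negative Green's function of a bounded domain. B\l{}ocki and Zwonek \cite{BZ} proved that $e^{2t}/v(\{G(\cdot,z_0)<t\})$ is non-increasing in $t$, which gives
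\begin{equation}\label{Green chain}
c_\beta^2(z_0)\geq\frac{\pi r^2}{v(\{G(\cdot,z_0)<\log r\})}\geq\frac{\pi}{v(\Omega)},\quad 0<r<1.
\end{equation}
The equality cases were determined in \cite[Theorem 1.5]{DTZ}. The proof of \eqref{Green chain} combines the isoperimetric inequality with the fact that $G$ has flux $2\pi$ across each level curve. It does not apply to $\log m_\Omega(z_0,\cdot)$, which is only subharmonic.

Our main result extends Theorem \ref{DTZ} to every scale. For a domain $\Omega\subset\C$ of finite area and $z_0\in\Omega$, define
$$
\Lambda(r)=\frac{\pi r^2}{v(B_r(z_0))}\quad(0<r<1),\qquad \Lambda(0)=c_B^2(z_0).
$$
The function $\Lambda$ is continuous at $0$ (Lemma \ref{limit}). The distance from $\Omega$ to the extremal disk is measured by the asymmetry
$$
\alpha=\frac{v(\D(z_0,R)\setminus\Omega)}{v(\Omega)},\quad\text{where } \pi R^2=v(\Omega).
$$

\begin{theorem}[Rigidity theorem of Carath\'eodory balls]\label{main}
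Let $\Omega\subset\C$ be a domain of finite area and $z_0\in\Omega$. Then for all $r\in[0,1)$,
\begin{equation}\label{main inequality}
\Lambda(r)\geq\frac{\pi}{v(\Omega)}\left(1+\frac{(1-r)(2+r)}{(1+r)^2}\,\alpha^2\right).
\end{equation}
In particular,
\begin{equation}\label{ball inequality}
v(B_r(z_0))\leq r^2\,v(\Omega),\quad 0<r<1.
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item[$1.$] $\Lambda(r)=\pi/v(\Omega)$ for some $r\in[0,1)$;
\item[$2.$] $\Lambda(r)=\pi/v(\Omega)$ for all $r\in[0,1)$;
\item[$3.$] $\Omega=\D(z_0,R)\setminus P$, where $P$ is a Painlev\'e null set.
\end{enumerate}
\end{theorem}

Theorem \ref{DTZ} is the case $r=0$ with the term in $\alpha$ discarded, and it is not used in the proof. Nothing is assumed about the connectivity, the boundedness or the boundary of $\Omega$, and the balls need not be connected. Both the exponent of $\alpha$ and the order of vanishing of its coefficient as $r\to1$ are optimal (Remark \ref{sharp}). For simply connected domains, \eqref{ball inequality} is a classical power series estimate for the Riemann map. To our knowledge, it is new for multiply connected domains. For a mean-square strengthening of the Ahlfors--Beurling inequality, in a different direction, see the recent work of Wang and Zhang \cite{WZ}.

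The proof has two parts. First we bound $m_\Omega$ from below by an integral over the complement of $\Omega$. This step rests on a known positivity property of the exponential transform \cite{CP, GP}. Then we estimate the area of the sublevel sets of that integral by a rearrangement inequality which compares the rays from $z_0$ two at a time (Proposition \ref{rearrangement}). This inequality is the main new ingredient.

\medskip

Since $\log m_\Omega\leq G$, Carath\'eodory balls contain the corresponding sublevel sets of the Green's function. So Theorem \ref{main} also sharpens the second inequality in \eqref{Green chain}.

\begin{corollary}\label{Green}
Let $\Omega\subset\C$ be a domain of finite area and $z_0\in\Omega$. Then for $0<r<1$,
$$
\frac{\pi r^2}{v(\{G(\cdot,z_0)<\log r\})}\geq\frac{\pi r^2}{v(B_r(z_0))}\geq\frac{\pi}{v(\Omega)}\Big(1+\frac34(1-r)\alpha^2\Big).
$$
\end{corollary}

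The next consequence holds on any Riemann surface, and indeed in any dimension. For $X=\D$ it is contained in the area Schwarz lemma of Burckel, Marshall, Minda, Poggi-Corradini and Ransford \cite{BMMPR}.

\begin{corollary}[Area Schwarz lemma]\label{Schwarz}
Let $g$ be a non-constant holomorphic function on a connected complex manifold $X$, with $v(g(X))<\infty$. Then for $z_0\in X$ and $0<r<1$,
$$
v\big(g(B_r(z_0))\big)\leq r^2\,v(g(X)).
$$
If equality holds for some $r$, then $g(X)$ is a disk centered at $g(z_0)$ less a Painlev\'e null set.
\end{corollary}

The same rearrangement inequality controls level sets of the analytic capacity itself.

\begin{theorem}\label{levels}
Let $\Omega\subset\C$ be a domain of finite area and $z_0\in\Omega$. Then for $0<r<1$,
$$
v\Big(\Big\{z\in\Omega: |z-z_0|\,c_B(z)<\frac{r}{1-r^2}\Big\}\Big)\leq r^2\,v(\Omega),
$$
with equality when $\Omega$ is a disk centered at $z_0$.
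\end{theorem}

In view of \eqref{Green chain}, one might expect \eqref{ball inequality} to come from the monotonicity of $\Lambda$. This is not so, and even the analogue of the first inequality in \eqref{Green chain} is false.

\begin{theorem}[Non-monotonicity]\label{nonmonotone}
There exist a smoothly bounded, triply connected domain $\Omega\Subset\C$, a point $z_0\in\Omega$ and $r\in(0,1)$ such that $\Lambda(r)>c_B^2(z_0)$. In particular, $\Lambda$ is not monotone.
\end{theorem}

Finally, let $\Omega\subset\C^n$ be pseudoconvex, and let $G$ be its pluricomplex Green's function. B\l{}ocki and Zwonek \cite[Conjecture 1]{BZ} conjectured that
\begin{equation}\label{BZ function}
t\longmapsto e^{-2nt}\,v(\{G(\cdot,z_0)<t\})
\end{equation}
is non-decreasing on $(-\infty,0]$. Their stronger Conjecture 2, on logarithmic convexity, was disproved by Forn\ae ss \cite{F}. Their Conjecture 3, on equality in the multi-dimensional Suita inequality, was recently settled by Z.-G. Wang \cite{W}. Our last result shows that Theorem \ref{main} is confined to dimension one.

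\begin{theorem}\label{higher}
For every $n\geq2$ there exist a bounded hyperconvex domain $\Omega\subset\C^n$ and $z_0\in\Omega$ such that, for all small $r>0$,
$$
v(B_r(z_0))\geq v(\{G(\cdot,z_0)<\log r\})>r^{2n}v(\Omega).
$$
In particular, the function \eqref{BZ function} is not non-decreasing.
\end{theorem}

The example is built from the symmetrized bidisk. Its main ingredients already appear in \cite{BZ}, but we have not seen this conclusion drawn.

\medskip

Section \ref{Section main} contains the proof of Theorem \ref{main}. In Section \ref{Section applications} we deduce the two corollaries and prove Theorem \ref{levels}, and we state two questions that we could not settle. Sections \ref{Section monotone} and \ref{Section higher} are devoted to Theorems \ref{nonmonotone} and \ref{higher}. The appendix gives an elementary proof of the property of the exponential transform that we use.

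\section{Rigidity Theorem of Carath\'eodory Balls}\label{Section main}

\begin{notation*}
In this section $\Omega\subset\C$ is a domain of finite area and $z_0=0\in\Omega$. We write $\Omega^c=\C\setminus\Omega$, $m(w)=m_\Omega(0,w)$, $B_r=B_r(0)$, and
$$
U(w)=\frac1\pi\int_{\Omega^c}\frac{|w|^2}{|\zeta|^2|\zeta-w|^2}\,dv(\zeta),\quad w\in\C.
$$
\end{notation*}

By the Cauchy estimates $m$ is continuous on $\Omega$, so $B_r$ is open. The function $U$ is finite and positive on $\Omega\setminus\{0\}$, and it is lower semicontinuous on $\C$ by Fatou's lemma.

Recall the {\bf Ahlfors--Beurling inequality} \cite{AB}. After an inversion it reads as follows (see \cite[Section 2]{DTZ}):
\begin{equation}\label{AB}
c_B^2(w)\geq\frac1\pi\int_{\Omega^c}\frac{dv(\zeta)}{|\zeta-w|^4},\quad w\in\Omega.
\end{equation}
We begin with its two-point form.

\begin{lemma}\label{two point}
For all $w\in\Omega$, $m^2(w)\geq1-e^{-U(w)}$.
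\end{lemma}

\begin{proof}
Fix $w\in\Omega\setminus\{0\}$ and define
$$
\Xi(z)=\frac1\pi\int_{\Omega^c}\frac{z}{\zeta(\zeta-z)}\,\overline{\left(\frac{w}{\zeta(\zeta-w)}\right)}\,dv(\zeta),\quad z\in\Omega.
$$
Then $\Xi$ is holomorphic, $\Xi(0)=0$ and $\Xi(w)=U(w)$. For $z\neq0,w$, the M\"obius map $\tau(\zeta)=\frac{z(\zeta-w)}{(z-w)\zeta}$ satisfies
$$
\frac{\tau'}{\tau}=\frac{w}{\zeta(\zeta-w)},\qquad \frac{\tau'}{\tau-1}=\frac{z}{\zeta(\zeta-z)}.
$$
Changing variables, with $F=\tau(\Omega^c)$, we obtain
$$
\Xi(z)=\frac1\pi\int_F\frac{dv(\tau)}{(\tau-1)\bar\tau},\qquad U(w)=\frac1\pi\int_F\frac{dv(\tau)}{|\tau|^2}.
$$
Lemma \ref{exponential} now shows that the holomorphic function
$$
f=\frac{1-e^{-\Xi}}{\sqrt{1-e^{-U(w)}}}
$$
satisfies $|f|\leq1$ on $\Omega$. Since $f(0)=0$, it maps $\Omega$ into $\D$. Hence $m(w)\geq f(w)=\sqrt{1-e^{-U(w)}}$.
\end{proof}

The function $U$ is a convolution on the multiplicative group $\C\setminus\{0\}$. We shall estimate a class of such convolutions.

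\begin{definition}
Let $k\geq0$ be a smooth function on $\C\setminus\{0,1\}$, and write $k_\psi(t)=k(te^{i\psi})$ for $t>0$. We call $k$ \emph{admissible} if, for $0<|\psi|<\pi$,
\begin{enumerate}
\item[$1.$] $k_{-\psi}=k_\psi$;
\item[$2.$] $k_\psi$ is non-increasing on $[1,\infty)$ and tends to $0$ at infinity;
\item[$3.$] $k_\psi(1/t)\geq k_\psi(t)$ for $t\geq1$.
\end{enumerate}
For $w\neq0$ we put
$$
U_k(w)=\frac{1}{\pi|w|^2}\int_{\Omega^c}k(\zeta/w)\,dv(\zeta).
$$
\end{definition}

Note that $U=U_k$ for $k(\eta)=|\eta|^{-2}|\eta-1|^{-2}$.

Let $E$ be a bounded open set with $0\in E\subset\Omega$. Define its radial function and its star-shaped hull by
$$
\varrho(\phi)=\sup\{x\geq0: xe^{i\phi}\in E\},\qquad \Sigma=\{xe^{i\phi}: 0\leq x\leq\varrho(\phi)\}.
$$
The function $\varrho$ is positive, bounded and lower semicontinuous. Also $E\subset\Sigma$ and $\int_0^{2\pi}\varrho^2d\phi=2v(\Sigma)$. For a non-negative Borel function $\Phi$, we average over the outermost points of $E$:
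$$
\langle\Phi\rangle_E=\frac{1}{2v(\Sigma)}\int_0^{2\pi}\Phi\big(\varrho(\phi)e^{i\phi}\big)\varrho^2(\phi)\,d\phi.
$$
These points lie in $\overline E\setminus\{0\}$. Therefore
\begin{equation}\label{average}
\langle\Phi\rangle_E\leq\sup_{E\setminus\{0\}}\Phi\quad\text{if $\Phi$ is lower semicontinuous on $\C\setminus\{0\}$}.
\end{equation}

The comparison of two rays comes down to the following inequality.

\begin{lemma}\label{two rays}
For $p,q>0$ and $t>1$, let $\ell_t(p,q)$ be the integral of $x\,dx$ over $(p/t,pt)\cap(q,\infty)$. Then
$$
\ell_t(p,q)+\ell_t(q,p)\geq\tfrac12(t^2-1)(p^2+q^2).
$$
\end{lemma}

\begin{proof}
By symmetry, assume $p\geq q$. If $p\leq tq$, then $\ell_t(p,q)=\frac12(t^2p^2-q^2)$ and $\ell_t(q,p)=\frac12(t^2q^2-p^2)$, so equality holds. If $p>tq$, then
$$
\ell_t(p,q)=\tfrac12p^2(t^2-t^{-2})=\tfrac12(t^2-1)\Big(p^2+\frac{p^2}{t^2}\Big)\geq\tfrac12(t^2-1)(p^2+q^2).
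$$
\end{proof}

The next proposition says that the average $\langle U_k\rangle_E$ is at least its value for concentric disks with the same areas as $E$ and $\Omega$.

\begin{proposition}\label{rearrangement}
Let $k$ be admissible, let $E$ be a bounded open set with $0\in E\subset\Omega$, and let $T=\sqrt{v(\Omega)/v(E)}$. Then
$$
\langle U_k\rangle_E\geq\frac1\pi\int_{|\eta|>T}k(\eta)\,dv(\eta).
$$
\end{proposition}

\begin{proof}
Let $\chi$ be the characteristic function of $\Omega^c$. In polar coordinates,
$$
\varrho^2(\phi)\,U_k\big(\varrho(\phi)e^{i\phi}\big)=\frac1\pi\int_{-\pi}^{\pi}\int_0^\infty\chi\big(xe^{i(\phi+\psi)}\big)\,k_\psi\Big(\frac{x}{\varrho(\phi)}\Big)\,x\,dx\,d\psi.
$$
By Conditions 2 and 3, for every $y>0$,
$$
k_\psi(y)\geq k_\psi(\max\{y,1/y\})=\int_1^\infty\mathbf 1_{\{1/t<y<t\}}\,\big(-k_\psi'(t)\big)\,dt.
$$
Tonelli's theorem then gives
\begin{equation}\label{layer}
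2v(\Sigma)\langle U_k\rangle_E\geq\frac1\pi\int_{-\pi}^{\pi}\int_1^\infty N(\psi,t)\big(-k_\psi'(t)\big)\,dt\,d\psi,
\end{equation}
where
$$
N(\psi,t)=\int_0^{2\pi}\int_{\varrho(\phi)/t}^{t\varrho(\phi)}\chi\big(xe^{i(\phi+\psi)}\big)\,x\,dx\,d\phi\geq0.
$$

In the inner integral keep only those $x$ with $x>\varrho(\phi+\psi)$. The corresponding points lie outside $\Sigma$, so $\chi=1$ at each of them unless it belongs to $\Omega\setminus\Sigma$. Hence
$$
N(\psi,t)\geq\int_0^{2\pi}\ell_t\big(\varrho(\phi),\varrho(\phi+\psi)\big)\,d\phi-v(\Omega\setminus\Sigma).
$$
Apply this with $-\psi$ in place of $\psi$, and replace $\phi$ by $\phi+\psi$:
$$
N(-\psi,t)\geq\int_0^{2\pi}\ell_t\big(\varrho(\phi+\psi),\varrho(\phi)\big)\,d\phi-v(\Omega\setminus\Sigma).
$$
Since $E\subset\Omega\cap\Sigma$, we have
$$
v(\Omega\setminus\Sigma)\leq v(\Omega)-v(E)=(T^2-1)v(E)\leq(T^2-1)v(\Sigma).
$$
Adding the two estimates and using Lemma \ref{two rays}, we find that
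$$
N(\psi,t)+N(-\psi,t)\geq2(t^2-1)v(\Sigma)-2(T^2-1)v(\Sigma)=2(t^2-T^2)v(\Sigma).
$$

By Condition 1, we may replace $N(\psi,t)$ in \eqref{layer} by $\frac12(N(\psi,t)+N(-\psi,t))$. Discarding the range $t<T$, we conclude that
$$
\langle U_k\rangle_E\geq\frac1{2\pi}\int_{-\pi}^{\pi}\int_T^\infty(t^2-T^2)\big(-k_\psi'(t)\big)\,dt\,d\psi=\frac1\pi\int_{-\pi}^{\pi}\int_T^\infty k_\psi(x)\,x\,dx\,d\psi.
$$
The last step follows from $t^2-T^2=\int_T^t2x\,dx$ and Tonelli's theorem.
\end{proof}

Lemma \ref{two point} and Proposition \ref{rearrangement} already yield \eqref{ball inequality}. To obtain the term in $\alpha$, we split off a radial part of the kernel and treat it separately.

\begin{lemma}\label{gain}
Suppose $v(\Omega)=\pi$. Let $E$ be a bounded open set with $0\in E\subset\Omega$, and let $s=v(E)/\pi$. Then
$$
\langle U\rangle_E\geq\log\frac1{1-s}+\frac{s(2+\sqrt s)}{(1+\sqrt s)^3}\,\alpha^2,
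$$
where the right side is $+\infty$ if $s=1$.
\end{lemma}

\begin{proof}
Write $|\eta|^{-2}|\eta-1|^{-2}=k^0(\eta)+k^1(\eta)$, where
$$
k^0(te^{i\psi})=\frac{1}{t^2(1+t)^2},\qquad k^1(te^{i\psi})=\frac{2(1+\cos\psi)}{t(1+t)^2|te^{i\psi}-1|^2}.
$$
The kernel $k^1$ is admissible, because $|te^{i\psi}-1|$ increases for $t\geq1$ and $k^1_\psi(1/t)=t^6k^1_\psi(t)$. By Proposition \ref{rearrangement},
\begin{equation}\label{k1}
\langle U_{k^1}\rangle_E\geq\frac1\pi\int_{|\eta|^2>1/s}k^1\,dv.
\end{equation}

The other part is radial: $U_{k^0}(w)=h(|w|^2)$, where
\begin{equation}\label{h}
h(\sigma)=\frac1\pi\int_{\Omega^c}\frac{\sigma\,dv(\zeta)}{|\zeta|^2(|\zeta|+\sqrt\sigma)^2}.
\end{equation}
The function $h$ is increasing. Moreover $\sigma h(\sigma)$ is convex. Indeed, the derivative of $\sigma^2(|\zeta|+\sqrt\sigma)^{-2}$ in $\sigma$ equals $y^2(2-y)$, where $y=\sqrt\sigma/(|\zeta|+\sqrt\sigma)\in(0,1)$, and this increases with $\sigma$. The mean value of $\varrho^2$ over $[0,2\pi]$ is $v(\Sigma)/\pi\geq s$, so Jensen's inequality gives
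$$
\langle U_{k^0}\rangle_E\geq h\big(v(\Sigma)/\pi\big)\geq h(s)=\frac1\pi\int_{\Omega^c}\kappa(|\zeta|^2)\,dv(\zeta),
$$
where $\kappa(x)=s\,x^{-1}(\sqrt x+\sqrt s)^{-2}$.

The sets $\D\setminus\Omega$ and $\Omega\setminus\D$ both have area $\pi\alpha$, and $\kappa$ is decreasing. Therefore
\begin{align*}
h(s)-\frac1\pi\int_{|\zeta|>1}\kappa(|\zeta|^2)\,dv
&=\frac1\pi\int_{\D\setminus\Omega}\kappa(|\zeta|^2)\,dv-\frac1\pi\int_{\Omega\setminus\D}\kappa(|\zeta|^2)\,dv\\
&\geq\int_0^\alpha\big(\kappa(1-x)-\kappa(1+x)\big)\,dx.
\end{align*}
The function
$$
-\kappa'(x)=\frac{s}{x^2(\sqrt x+\sqrt s)^2}+\frac{s}{x^{3/2}(\sqrt x+\sqrt s)^3}
$$
is convex, since each term is logarithmically convex. It follows that $\kappa(1-x)-\kappa(1+x)\geq-2x\kappa'(1)$. After the substitution $\zeta=\sqrt s\,\eta$, we arrive at
\begin{equation}\label{k0}
\langle U_{k^0}\rangle_E\geq\frac1\pi\int_{|\eta|^2>1/s}k^0\,dv+\frac{s(2+\sqrt s)}{(1+\sqrt s)^3}\,\alpha^2.
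\end{equation}

It remains to add \eqref{k1} and \eqref{k0}. The mean of $|\eta-1|^{-2}$ over the circle $|\eta|^2=x>1$ is $1/(x-1)$, so
$$
\frac1\pi\int_{|\eta|^2>1/s}(k^0+k^1)\,dv=\int_{1/s}^\infty\frac{dx}{x(x-1)}=\log\frac1{1-s}.
$$
\end{proof}

We next justify the definition of $\Lambda(0)$.

\begin{lemma}\label{limit}
We have $\lim_{r\to0}\pi r^2/v(B_r)=c_B^2(0)$.
\end{lemma}

\begin{proof}
By \eqref{AB}, $c_B(0)>0$. The Cauchy estimates give $m(w)=c_B(0)|w|+O(|w|^2)$ as $w\to0$. For $\delta>0$ and $|w|\geq\delta$ we have $U(w)\geq h(\delta^2)>0$, with $h$ as in \eqref{h}. By Lemma \ref{two point}, $B_r\subset\D(0,\delta)$ once $r$ is small. Thus $B_r$ lies between two disks centered at $0$ whose radii are $(1+o(1))\,r/c_B(0)$.
\end{proof}

For the equality case we need to know that the identity map cannot be extremal unless the omitted set is removable. For the analytic capacity this follows from a theorem of Havinson on the values omitted by the Ahlfors function, as in \cite{DTZ}. The direct argument below treats all radii at once.

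\begin{lemma}\label{removable}
Let $\Omega=\D\setminus P$, where $v(P)=0$, and let $w_0\in\Omega$. If $P$ is not a Painlev\'e null set, then there is a holomorphic function $\varphi$ on $\Omega$ such that $\re\varphi(w_0)>0$ and $|we^{\varphi(w)}|<1$ on $\Omega$.
\end{lemma}

\begin{proof}
Choose $s\in(0,1)$ with $Q=P\cap\overline{\D(0,s)}\notin\mathcal N_B$. The set $\C_\infty\setminus Q$ is the union of the overlapping domains $\Omega$ and $\C_\infty\setminus\overline{\D(0,s)}$, so it is connected. Let $b$ be a non-constant bounded holomorphic function on it, and let $w_0^*=1/\bar w_0\in\C_\infty$.

We may assume that $b(w_0)\neq b(w_0^*)$. Otherwise replace $b$ by $(b-b(w_0))/(w-w_0)^j$, where $j$ is the order of the zero of $b-b(w_0)$ at $w_0$. After multiplying $b$ by a constant, $b(w_0)-b(w_0^*)=1$. The function
$$
\varphi_0(w)=b(w)-\overline{b(1/\bar w)}
$$
is bounded and holomorphic on $\D(0,1/s)\setminus Q$. Its real part vanishes on $\partial\D$ and equals $1$ at $w_0$.

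Fix $s'\in(s,1)$ and $\epsilon>0$ with $s'\exp(\epsilon\sup|\varphi_0|)<1$, and put $\varphi=\epsilon\varphi_0$. Then $|we^{\varphi}|<1$ on $\overline{\D(0,s')}\setminus Q$, and $|we^\varphi|=1$ on $\partial\D$. The maximum principle on the annulus $s'<|w|<1$ finishes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}} (Rigidity theorem of Carath\'eodory balls)]
After a translation and a dilation, $z_0=0$ and $v(\Omega)=\pi$. Let $0<r<1$. For $n\geq1$ put $E=B_r\cap\D(0,n)$ and $s=v(E)/\pi$. By Lemma \ref{two point}, $U<-\log(1-r^2)$ on $E$. Hence \eqref{average} and Lemma \ref{gain} give
$$
\log\frac1{1-r^2}\geq\log\frac1{1-s}+\frac{s(2+\sqrt s)}{(1+\sqrt s)^3}\,\alpha^2.
$$
In particular $s\leq r^2$. Since $(2+y)(1+y)^{-3}$ decreases for $y\geq0$, the last term is at least $\gamma s$, where $\gamma=(2+r)(1+r)^{-3}\alpha^2$. Exponentiating, we get
$$
1-s\geq(1-r^2)e^{\gamma s}\geq(1-r^2)(1+\gamma s),
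$$
that is, $r^2\geq s\,(1+(1-r^2)\gamma)$. Letting $n\to\infty$ proves \eqref{main inequality} for $0<r<1$. The case $r=0$ follows from Lemma \ref{limit}.

\medskip

Suppose Condition 3 holds. A Painlev\'e null set has zero area and is removable for bounded holomorphic functions (see \cite{G}). So $m(w)=|w|$ by the Schwarz lemma, and Condition 2 holds. Clearly Condition 2 implies Condition 1.

Suppose Condition 1 holds at $r$. Then $\alpha=0$ by \eqref{main inequality}. As $\Omega$ is open, this means that $\Omega=\D\setminus P$ with $v(P)=0$. Assume that $P$ is not a Painlev\'e null set.

If $r=0$, Lemma \ref{removable} with $w_0=0$ gives $c_B(0)\geq e^{\re\varphi(0)}>1$, which contradicts $\Lambda(0)=1$.

If $r>0$, then $B_r\subset\D(0,r)$, because $m(w)\geq|w|$. The two sets have the same area, so $B_r$ is dense in $\D(0,r)$. Being connected and dense in $\D$, the domain $\Omega$ contains a point $w_0$ with $|w_0|=r$. By continuity, $m(w_0)\leq r$. But Lemma \ref{removable} gives $m(w_0)\geq re^{\re\varphi(w_0)}>r$. This contradiction establishes Condition 3.
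\end{proof}

\begin{remark}\label{sharp}
Take $\Omega=\D$ and $z_0=a\in(0,1)$. Then $B_r(a)$ is a disk of radius $r(1-a^2)/(1-r^2a^2)$, and $\alpha=(2/\pi+o(1))a$ as $a\to0$. Thus, uniformly in $r\in[0,1)$,
$$
\frac{v(\Omega)\Lambda(r)}{\pi}-1=\Big(1+\frac{(1-r^2)a^2}{1-a^2}\Big)^2-1=\Big(\frac{\pi^2}{2}+o(1)\Big)(1-r^2)\alpha^2.
$$
So the exponent $2$ in \eqref{main inequality} cannot be lowered for any $r$. The coefficient of $\alpha^2$, which is at least $\frac34(1-r)$, is optimal up to an absolute factor. We do not know the best coefficient.
\end{remark}

\section{Applications of the Rigidity Theorem}\label{Section applications}

\begin{proof}[{\bf Proof of Corollary \ref{Green}}]
If $f\in\Hol(\Omega,\D)$ vanishes at $z_0$, then $\log|f|\leq G(\cdot,z_0)$ by the extremal property of the Green's function. Hence $\{G(\cdot,z_0)<\log r\}\subset B_r(z_0)$. Now apply \eqref{main inequality}, noting that $(2+r)(1+r)^{-2}\geq3/4$.
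\end{proof}

\begin{remark}
At $r=0$, \eqref{main inequality} reads $c_B^2(z_0)\geq\pi(1+2\alpha^2)/v(\Omega)$. This endpoint can also be extracted from \eqref{AB} by refining the volume comparison in \cite[Section 2]{DTZ}. It passes to $\pi K$ and $c_\beta^2$ through the chain $\pi K\geq c_\beta^2\geq c_B^2$. On bounded Lipschitz domains it also passes to the Szeg\"o kernel $S$, since $c_B=2\pi S$ there \cite{DTZ}.
\end{remark}

\begin{proof}[{\bf Proof of Corollary \ref{Schwarz}} (Area Schwarz lemma)]
The set $\Omega=g(X)$ is a planar domain. Composing with $g$ shows that $m_\Omega(g(z_0),g(z))\leq m_X(z_0,z)$. So $g(B_r(z_0))$ is contained in the ball $B_r(g(z_0))$ of $\Omega$, and both assertions follow from Theorem \ref{main}.
\end{proof}

\begin{remark}\label{multiplicity}
The areas in Corollary \ref{Schwarz} cannot be counted with multiplicity, as Myrberg's classical construction shows. Fix $r\in(0,1)$ and $p=r/2$. Choose disjoint closed segments in $(p,r)$ that shrink to $p$. Cut $\D\setminus\{p\}$ and $\D(0,r)\setminus\{p\}$ along all of them, and join the two sheets crosswise. Let $X$ be the resulting Riemann surface and $g:X\to\D$ its projection.

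If $f$ is bounded and holomorphic on $X$, the square of the difference of its values on the two sheets is bounded and holomorphic on $\D(0,r)\setminus\{p\}$. It vanishes at the branch points, which accumulate at $p$, so it vanishes identically. Thus $f$ factors through $g$, and $m_X(z_0,\cdot)=|g|$ when $g(z_0)=0$. Counted with multiplicity, the area of $g(B_r(z_0))$ is $2\pi r^2$, while that of $g(X)$ is only $\pi(1+r^2)<2\pi$.
\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{levels}}]
Let $z_0=0$. The set in the statement is open and contains $0$, since $c_B$ is continuous. Let $E$ be its intersection with $\D(0,n)$, and put $s=v(E)/v(\Omega)$.

The kernel $k(\eta)=|\eta-1|^{-4}$ is admissible, as $k_\psi(1/t)=t^4k_\psi(t)$. The function $U_k$ is lower semicontinuous by Fatou's lemma, and $U_k(w)\leq|w|^2c_B^2(w)$ on $\Omega\setminus\{0\}$ by \eqref{AB}. From \eqref{average} and Proposition \ref{rearrangement} we get
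$$
\frac{r^2}{(1-r^2)^2}\geq\langle U_k\rangle_E\geq\frac1\pi\int_{|\eta|^2>1/s}\frac{dv(\eta)}{|\eta-1|^4}=\int_{1/s}^\infty\frac{x+1}{(x-1)^3}\,dx=\frac{s}{(1-s)^2}.
$$
Hence $s\leq r^2$, and we let $n\to\infty$. For $\Omega=\D(0,R)$ we have $c_B(z)=R/(R^2-|z|^2)$, so the set in question is $\D(0,rR)$.
\end{proof}

\begin{remark}
We have not been able to decide two natural strengthenings for a planar domain $\Omega$ of area $\pi R^2$. The first is whether
$$
\int_{B_r(z_0)}|g'|^2\,dv\leq r^2\int_\Omega|g'|^2\,dv
$$
for every holomorphic $g$. Corollary \ref{Schwarz} gives this when $g$ is injective on $B_r(z_0)$, and Remark \ref{multiplicity} shows that it fails on general Riemann surfaces. The second is whether the base point can be removed from Theorem \ref{levels}, that is, whether the set where $Rc_B<(1-r^2)^{-1}$ always has area at most $r^2v(\Omega)$.
\end{remark}

\section{Non-Monotonicity of the Normalized Area}\label{Section monotone}

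The example is a large disk with two small holes. On such a domain, the contributions of the two holes to a bounded function can be rotated independently.

\begin{proof}[{\bf Proof of Theorem \ref{nonmonotone}} (Non-monotonicity)]
For $0<\epsilon<1/2$, let $z_0=0$ and
$$
\Omega=\D(0,\epsilon^{-2})\setminus\big(\overline{\D(1,\epsilon)}\cup\overline{\D(-1,\epsilon)}\big).
$$
Cauchy's formula gives
\begin{equation}\label{upper}
c_B(0)\leq\frac1{2\pi}\int_{\partial\Omega}\frac{|dz|}{|z|^2}=\frac{2\epsilon}{1-\epsilon^2}+\epsilon^2.
\end{equation}

For $|a|=|b|=1$, consider
$$
f(z)=\epsilon\Big(\frac{az}{z-1}+\frac{bz}{z+1}\Big).
$$
On $\Omega$ both numbers $|z\pm1|$ exceed $\epsilon$, and one of them is at least $1$. Hence $|f|\leq\epsilon(2+|z-1|^{-1}+|z+1|^{-1})<1+3\epsilon$. Choosing $a$ and $b$ so that the two terms have the same argument at a given point, we obtain
$$
m_\Omega(0,z)\geq\frac{2\epsilon}{1+3\epsilon}\,q(z),\qquad q(z)=\frac{|z|}{2}\Big(\frac1{|z-1|}+\frac1{|z+1|}\Big).
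$$

Since $q(z)\geq|z|/(1+|z|)$, the set $\{q<t\}$ lies in $\D(0,t/(1-t))$ for $0<t<1$. Near the origin,
$$
q(xe^{i\theta})=x\Big(1+\frac{1+3\cos2\theta}{4}\,x^2+O(x^3)\Big).
$$
Solving for $x$, we see that $x^2\leq t^2\big(1-\frac12(1+3\cos2\theta)t^2+O(t^3)\big)$ on $\{q<t\}$. Integration in $\theta$ yields
$$
v(\{q<t\})\leq\pi t^2\big(1-\tfrac12t^2+O(t^3)\big).
$$
Fix $t$ so small that $v(\{q<t\})<\pi t^2$, and set $r=2\epsilon t/(1+3\epsilon)$. Then $B_r(0)\subset\{q<t\}$, so by \eqref{upper},
$$
\limsup_{\epsilon\to0}\frac{c_B^2(0)\,v(B_r(0))}{\pi r^2}\leq\frac{v(\{q<t\})}{\pi t^2}<1.
$$
Thus $\Lambda(r)>\Lambda(0)$ when $\epsilon$ is small. Since the balls exhaust $\Omega$, the limit of $\Lambda$ at $1$ is $\pi/v(\Omega)\leq\Lambda(0)$. Hence $\Lambda$ is not monotone.
\end{proof}

\section{Volumes of Balls and Sublevel Sets in $\C^n$}\label{Section higher}

For $\Omega\subset\C^n$, the Azukawa indicatrix at $z_0$ is
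$$
I^A_\Omega(z_0)=\Big\{X\in\C^n:\limsup_{\lambda\to0}\big(G(z_0+\lambda X,z_0)-\log|\lambda|\big)<0\Big\}.
$$
We use the following result of B\l{}ocki and Zwonek.

\begin{theorem}[{\normalfont\cite[Theorem 1]{BZ}}]\label{BZ limit}
If $\Omega\subset\C^n$ is bounded and hyperconvex, then the function \eqref{BZ function} tends to $v(I^A_\Omega(z_0))$ as $t\to-\infty$.
\end{theorem}

The symmetrized bidisk $\mathbb G_2=\{(z+w,zw): z,w\in\D\}$ is bounded and hyperconvex \cite{EZ}. By the work of Agler and Young \cite{AY}, as recorded in \cite[Section 1]{BZ},
\begin{equation}\label{indicatrix}
I^A_{\mathbb G_2}(0)=\{|X_1|+2|X_2|<2\},\qquad v\big(I^A_{\mathbb G_2}(0)\big)=\frac{2\pi^2}{3}.
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{higher}}]
The map $(z,w)\mapsto(z+w,zw)$ is two-to-one off the diagonal, and its complex Jacobian is $z-w$. Therefore
$$
v(\mathbb G_2)=\frac12\int_{\D^2}|z-w|^2\,dv=\frac{\pi^2}{2}.
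$$
Let $\Omega=\mathbb G_2\times\D^{n-2}$ and $z_0=0$. This domain is bounded and hyperconvex. The pluricomplex Green's function of a product is the maximum of those of the factors (see \cite{JP}), so
$$
\{G_\Omega(\cdot,0)<\log r\}=\{G_{\mathbb G_2}(\cdot,0)<\log r\}\times\D(0,r)^{n-2}.
$$
By Theorem \ref{BZ limit} and \eqref{indicatrix},
$$
\lim_{r\to0}r^{-2n}\,v(\{G_\Omega(\cdot,0)<\log r\})=\frac{2\pi^n}{3}=\frac43\,v(\Omega).
$$
This proves the strict inequality in the theorem. The other inequality holds because $\log m_\Omega\leq G_\Omega$. Finally, the function \eqref{BZ function} tends to $\frac43v(\Omega)$ at $-\infty$ and equals $v(\Omega)$ at $t=0$.
\end{proof}

\appendix
\bigskip
\noindent{\LARGE{\bf Appendix}}

\section{An Inequality for the Exponential Transform}

The exponential transform of a compact set $F\subset\C$ is
$$
\mathcal E(z,w)=\exp\Big(-\frac1\pi\int_F\frac{dv(\tau)}{(\tau-z)\overline{(\tau-w)}}\Big),\quad z,w\notin F.
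$$
It is known from the theory of hyponormal operators that $1-\mathcal E$ is a positive semidefinite kernel (see \cite{CP, GP}). The Cauchy--Schwarz inequality then gives $|1-\mathcal E(z,w)|^2\leq1-\mathcal E(w,w)$. We include a direct proof of this consequence. It compares $F$ with a disk, in the way that Tkachev \cite{T} proves a related gradient estimate.

\begin{lemma}\label{exponential}
Let $F\subset\C$ be a measurable set with
$$
u=\frac1\pi\int_F\frac{dv(\tau)}{|\tau|^2}<\infty,\qquad\text{and let}\qquad \xi=\frac1\pi\int_F\frac{dv(\tau)}{(\tau-1)\bar\tau}.
$$
Then $|1-e^{-\xi}|^2\leq1-e^{-u}$.
\end{lemma}

\begin{proof}
The integral defining $\xi$ converges absolutely because $u<\infty$. Let
$$
\mathcal R=\{\omega\in\C: |1-e^{-\omega}|<1,\ |\im\omega|<\pi/2\}.
$$
We claim that
\begin{equation}\label{claim}
|1-e^{-s\xi}|^2\leq1-e^{-u}\quad\text{whenever } 0\leq s\leq1 \text{ and } s\xi\in\mathcal R.
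\end{equation}

We may assume that $\omega=s\xi\neq0$. Put $c=e^{\bar\omega}$. Then $0<|c-1|<|c|$, so $2\re c>1$. The disk $D=\D(c,|c-1|)$ has $1$ on its boundary, and $0\notin\overline D$. Expansion in geometric series gives
$$
\frac1\pi\int_D\frac{dv(\tau)}{(\tau-z)\overline{(\tau-w)}}=-\log\Big(1-\frac{|c-1|^2}{(z-c)\overline{(w-c)}}\Big)
$$
for $z,w\notin\overline D$, with the principal branch of the logarithm. By continuity of the Cauchy transform, this persists for $z\in\partial D$. Let $u_D$ and $\xi_D$ be the quantities $u$ and $\xi$ formed with $D$ in place of $F$. Taking $(z,w)=(0,0)$ and $(z,w)=(1,0)$, we find that
$$
1-e^{-u_D}=\frac{|c-1|^2}{|c|^2}=|1-e^{-\omega}|^2,\qquad \xi_D=-\log(1/\bar c)=\omega.
$$

Now the function
$$
p(\tau)=2\re\frac{c-1}{(\tau-1)\bar\tau}-\frac{2\re c-1}{|\tau|^2}=\frac{|c-1|^2-|\tau-c|^2}{|\tau|^2|\tau-1|^2}
$$
is positive on $D$ and non-positive off $D$. Hence $s\int_Fp\,dv\leq\int_Dp\,dv$, which says that
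$$
2\re\big((c-1)s\xi\big)-(2\re c-1)su\leq2\re\big((c-1)\xi_D\big)-(2\re c-1)u_D.
$$
Since $s\xi=\xi_D$, we get $u_D\leq su\leq u$. This proves \eqref{claim}.

The set of $s\in[0,1]$ with $s\xi\in\mathcal R$ is relatively open and contains $0$. It is also closed. Indeed, at a limit point $s$ we have $|\im s\xi|\leq\pi/2$, and $|1-e^{-s\xi}|<1$ by \eqref{claim}. The latter forces $\re e^{-s\xi}>0$, so $|\im s\xi|\neq\pi/2$. Therefore $\xi\in\mathcal R$, and \eqref{claim} with $s=1$ is the assertion.
\end{proof}

\end{document}
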